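\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 4.1}
\newtheorem*{maincor}{Corollary 4.2}

\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}

\title{The Sharp One Percent Property for Cubulated Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a group acting on a finite-dimensional CAT(0) cube complex, with vertex stabilizers of bounded order, has the one percent property: if a probability measure has convolution norm at least $\varepsilon$, then some coset of a virtually abelian subgroup has mass at least $c\,\varepsilon^q$. Here $q$ is any number greater than $2$, and $c$ depends only on $q$, the dimension, and the bound on stabilizers. We also show that $q=2$ is impossible.
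\end{abstract}

\section{Introduction}

Let $G$ be a discrete group, $\lambda$ its left regular representation on $\ell^2(G)$, and $\mu$ a probability measure on $G$. The \textit{convolution operator} of $\mu$ is
\begin{align*}
\lambda(\mu) := \sum_{g \in G} \mu(g)\lambda(g).
\end{align*}
The study of its norm begins with Kesten \cite{kesten}, who proved that a symmetric $\mu$ has $\|\lambda(\mu)\| = 1$ exactly when its support generates an amenable group. More generally, $\|\lambda(\mu)\| \geq \mu(gH)$ for every coset of an amenable subgroup $H$, and one may ask whether such cosets are the only reason for the norm to be large.

Following Breuillard and Jacob\'e de Naurois \cite{bn}, we say that $G$ has the \textit{one percent property} if for every $\varepsilon>0$ there is a $\delta>0$ such that any $\mu$ with $\|\lambda(\mu)\|>\varepsilon$ gives mass at least $\delta$ to a coset of an amenable subgroup. We call $\delta = \delta(\varepsilon)$ a \textit{modulus}. As recounted in \cite{bn}, the problem of establishing this property goes back to Sert's thesis and was posed again by Becker and Breuillard. The case of free groups was settled only recently.

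\begin{theorem}[Breuillard--Jacob\'e de Naurois, \cite{bn} Theorem 1 and Corollary 1]
Free groups, and more generally fully residually free groups, have the one percent property.
\end{theorem}

Their proof combines Ozawa's uniform exactness of free groups with algebraic geometry in $SL_2(\mathbb{C})$, and gives the modulus $\exp(-8^{21}\varepsilon^{-14})$. They suggest that a polynomial modulus may hold, and they expect the property for hyperbolic groups and for linear groups.

In this paper we solve the one percent problem for groups acting on CAT(0) cube complexes, and we find the best possible exponent. For a probability measure $\mu$ on $G$, write
\begin{align*}
\operatorname{ab}(\mu) := \sup\{\mu(gH) \mid g \in G, \ H \leq G \textrm{ virtually abelian}\}.
\end{align*}

\begin{mainthm}
Let $D,B \geq 1$ be integers and let $q>2$. There is a constant $C = C(D,B,q)$ with the following property. If $G$ acts on a CAT(0) cube complex of dimension at most $D$, with vertex stabilizers of order at most $B$, then for every probability measure $\mu$ on $G$ and all unit vectors $v,w \in \ell^2(G)$,
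\begin{align*}
\sum_{g \in G} \mu(g)\,|\langle \lambda(g)v,w\rangle|^q \leq C \operatorname{ab}(\mu).
\end{align*}
For $q=2$ there is no such constant, even when $G$ is free of rank two.
\end{mainthm}

\noindent An application of H\"older's inequality gives the following.

\begin{maincor}
With $G$, $q$ and $C$ as in Theorem 4.1, every probability measure $\mu$ on $G$ satisfies
\begin{align*}
\operatorname{ab}(\mu) \leq \|\lambda(\mu)\| \leq \big(C\operatorname{ab}(\mu)\big)^{1/q}.
\end{align*}
In particular, $G$ has the one percent property with modulus $\varepsilon^q/C$.
\end{maincor}

The action need not be cocompact, the complex need not be locally finite, and $G$ need not be finitely generated. The theorem applies to right-angled Artin groups, with a constant depending on the defining graph only through its clique number, to finitely generated Coxeter groups \cite{nr}, and to finitely presented $C'(1/6)$ groups \cite{wise}. It also applies to groups which are neither hyperbolic nor linear, such as the simple groups of Burger--Mozes \cite{bm}. It does not settle the problem for those hyperbolic or linear groups which have no such action.

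The closest earlier convolution estimates for these groups are of a different kind. Haagerup's inequality \cite{haagerup}, extended to cube complexes by Chatterji--Ruane \cite{cr}, bounds $\|\lambda(\mu)\|$ by $\|\mu\|_2$ times a polynomial in the radius of the support of $\mu$. Theorem 4.1 makes no reference to the radius. In this respect it resembles the Kunze--Stein phenomenon for semisimple Lie groups \cite{cowling}, which places the coefficients of the regular representation in $L^q$ for every $q>2$. A different uniform estimate, for growth rates of groups acting freely on square complexes, is due to Kar--Sageev \cite{ks}.

The constant has to depend on both $D$ and $B$. For $D$, this is shown by an example in \cite{bn} on direct products of free groups. For $B$, consider
\begin{align*}
G_n = \langle a,t \mid a^2, \ [a,t^iat^{-i}] \textrm{ for } 1 \leq i \leq n \rangle.
\end{align*}
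This non-amenable group acts on a tree with vertex stabilizers of order $2^{n+1}$. The $G_n$ converge to the amenable group $\mathbb{Z}/2 \wr \mathbb{Z}$, so the uniform measure on $\{1,a,t,t^{-1}\}$ has norm tending to $1$. But it is shown in \cite{bn} that a common modulus would force every measure of norm close enough to $1$ to give mass more than $3/4$ to an amenable coset.

Section 2 collects the facts we use about the regular representation and cube complexes, and proves a local criterion for a subgroup to be virtually abelian. Section 3 studies measures on a cube complex through the masses they give to half-spaces. Its main result is a Margulis-type lemma: elements which nearly preserve all of these masses generate a virtually abelian group. In Section 4 we attach such a measure to each group element, using a nearly extremal pair $v,w$, and deduce Theorem 4.1.

\section{Background}

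\subsection{The Regular Representation}

Our convention is $(\lambda(g)v)(a) = v(g^{-1}a)$, so that for real $v,w \in \ell^2(G)$,
\begin{align*}
\langle \lambda(g)v,w \rangle = \sum_{a \in G} v(a)w(ga).
\end{align*}
For $f \in \ell^1(G)$ we write $\lambda(f) = \sum_g f(g)\lambda(g)$. We record the lower bound mentioned in the introduction.

\begin{prop}[\cite{bn}, Proposition 1]\label{lower}
If $\mu$ is a probability measure on $G$ and $H \leq G$ is amenable, then $\|\lambda(\mu)\| \geq \mu(gH)$ for every $g \in G$.
\end{prop}

\subsection{CAT(0) Cube Complexes}

From now on, $X$ is a CAT(0) cube complex of dimension at most $D$ with vertex set $V$, and $G$ acts on $X$ by cubical automorphisms, with vertex stabilizers of order at most $B$.

Each hyperplane of $X$ divides $V$ into two \textit{half-spaces}. We regard these as subsets of $V$, and write $\HH$ for the set of all of them, ordered by inclusion. Two half-spaces $\hh,\kk$ are \textit{transverse} if each of $\hh, V \setminus \hh$ meets each of $\kk, V \setminus \kk$. We use the following standard facts; see \cite{sageev} and \cite{cfi}.
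\begin{itemize}
\item The distance $d(x,y)$ in the $1$-skeleton is the number of half-spaces containing $x$ but not $y$.
\item A family of pairwise transverse half-spaces has at most $D$ members.
\item If $x \notin \hh$, then the first edge of a shortest path from $x$ to $\hh$ crosses into a half-space containing $\hh$.
\end{itemize}

With its piecewise Euclidean metric, $X$ is a complete CAT(0) space, and all its cubical automorphisms are semisimple \cite{bridson}. The stabilizer in $G$ of a cube is finite, and an element which moves a point of $X$ sufficiently little preserves the open cube containing it. So the action is proper in the sense of \cite[I.8.2]{bh}. We need three further facts about this metric.
\begin{enumerate}
\item[(F1)] A finitely generated virtually abelian subgroup of $G$ of rank $r$ preserves an $r$-dimensional flat and acts cocompactly on it \cite[II.7.2]{bh}. In particular $r \leq D$. A polycyclic subgroup of $G$ is virtually abelian \cite[II.7.16]{bh}.
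\item[(F2)] Call two flats \textit{parallel} if they are at finite Hausdorff distance. The union of the flats parallel to a flat $E$ is a closed convex set isometric to a product $E \times Y$, in which these flats are the sets $E \times \{y\}$ \cite[\S2.3.3]{kl}.
\item[(F3)] (Helly's theorem.) If every $D+1$ or fewer members of a finite family of closed convex subsets of $X$ have a common point, then the whole family does \cite[Prop.~5.3]{kleiner}.
\end{enumerate}

\subsection{Virtually Abelian Subgroups}

We will detect virtually abelian subgroups by counting the elements in a single ball. This is possible by the finitary form of Gromov's polynomial growth theorem.

\begin{theorem}[Shalom--Tao, \cite{st}]\label{ST}
For every $d \geq 1$ there is an $R(d)$ with the following property. If the ball of radius $k$ in a Cayley graph of a finitely generated group has at most $k^d$ elements for some $k \geq R(d)$, then the group is virtually nilpotent.
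\end{theorem}

Our count will require a bound on the number of generators. The next lemma lets us dispense with that bound afterwards.

\begin{lemma}\label{helly}
Let $S \subset G$ be finite, and suppose that every subset of $S$ with at most $(D+1)^2$ elements generates a virtually abelian group. Then $\langle S \rangle$ is virtually abelian.
\end{lemma}

\begin{proof}
For $0 \leq j \leq D+1$, let $r_j$ be the largest rank of a group generated by at most $j(D+1)$ elements of $S$. By (F1) we have $0 = r_0 \leq \cdots \leq r_{D+1} \leq D$, so $r_j = r_{j+1}$ for some $j \leq D$. Choose $T \subset S$ with $|T| \leq j(D+1)$ and $\langle T \rangle$ of rank $r_j$, and let $E$ be a flat on which $\langle T \rangle$ acts cocompactly.

Let $U \subset S$ have at most $D+1$ elements. Then $\langle T \cup U \rangle$ is virtually abelian of rank $r_j$, and so contains $\langle T \rangle$ with finite index. It acts cocompactly on a flat $E_U$. Both $E$ and $E_U$ are at finite Hausdorff distance from a $\langle T \rangle$-orbit, so they are parallel.

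Taking $U = \{s\}$, we see that each $s \in S$ permutes the flats parallel to $E$. It therefore acts by an isometry on the space $Y$ of (F2), which we identify with a closed convex subset of $X$. The fixed sets in $Y$ of the elements of $S$ are closed and convex, and the flats $E_U$ show that any $D+1$ of them meet. By (F3) they all meet, so $\langle S \rangle$ preserves a flat. The action on this flat is proper, so it has finite kernel and discrete image. The image is virtually abelian by Bieberbach's theorem. Thus $\langle S \rangle$ is finitely generated and finite-by-(virtually abelian), and hence virtually abelian.
\end{proof}

\section{Measures and Half-Spaces}

In this section, a \textit{measure} is a finitely supported probability measure on $V$. The group acts on measures by $(g\gamma)(E) = \gamma(g^{-1}E)$. We compare two measures by their \textit{discrepancy}
\begin{align*}
\|\gamma - \gamma'\|_{\HH} := \sup_{\hh \in \HH} |\gamma(\hh) - \gamma'(\hh)|,
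\end{align*}
which is a $G$-invariant pseudometric.

\subsection{Chains and Nets}

A half-space with $0<\gamma(\hh)<1$ separates two points of the support of $\gamma$, so there are only finitely many of them. We organize them using Dilworth's theorem \cite{dilworth}: a finite poset whose antichains have at most $W$ elements is a union of at most $W$ chains. This adapts to measures the argument used in \cite{bcgnw} to embed intervals of $X$ in Euclidean space.

\begin{lemma}\label{width}
If $\gamma$ is a measure and $\mathcal{A} \subset \HH$ is an antichain, then
\begin{align*}
\sum_{\hh \in \mathcal{A}} \gamma(\hh)(1-\gamma(\hh)) \leq D.
\end{align*}
\end{lemma}

\begin{proof}
Choose $x$ and $y$ independently with law $\gamma$. The sum is the expected number of members of $\mathcal{A}$ containing $x$ but not $y$. Any two of these meet, have complements which meet, and are not nested. So they are pairwise transverse, and there are at most $D$ of them.
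\end{proof}

Let $\HH^+ = \HH \cup \{\varnothing, V\}$. The next lemma says that, up to a logarithm, $\HH^+$ can be approximated as economically as the half-lines in $\mathbb{R}$. This is the reason the exponent in Theorem 4.1 is independent of $D$.

\begin{lemma}\label{net}
Let $\alpha$ be a measure and $j \geq 1$. There is a set $\NN_j \subset \HH^+$ with $|\NN_j| \leq 4Dj2^j$, and a map $\pi_j : \HH^+ \to \NN_j$, such that $\alpha(\hh \,\triangle\, \pi_j\hh) \leq 2^{-j}$ for all $\hh \in \HH^+$.
\end{lemma}

\begin{proof}
Put $\rho = 2^{-j}$. Send the sets of mass at most $\rho$ to $\varnothing$. For $t = 2^{-i}$ with $2 \leq i \leq j$, consider the half-spaces with $t < \alpha(\hh) \leq 2t$. Each has $\alpha(\hh)(1-\alpha(\hh)) > t/2$, so by Lemma \ref{width} they form a union of at most $2D/t$ chains. Cut $(t,2t]$ into $t/\rho$ intervals of length $\rho$. For each chain and each interval, choose a member of the chain with mass in that interval, if there is one. Nested sets with masses in the same interval have symmetric difference of mass at most $\rho$, so these choices approximate all the half-spaces under consideration.

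We have used at most $1 + 2D(j-1)/\rho$ sets to approximate every member of $\HH^+$ of mass at most $1/2$. Their complements approximate the rest, and $2 + 4D(j-1)2^j \leq 4Dj2^j$.
\end{proof}

\subsection{A Margulis Lemma for Measures}

We say that $g$ \textit{$\eta$-preserves} $\gamma$ if $\|g\gamma - \gamma\|_{\HH} \leq \eta$. In that case so does $g^{-1}$, and a product of $k$ such elements $k\eta$-preserves $\gamma$.

\begin{prop}\label{margulis}
There is an $\eta = \eta(D,B)>0$ such that, for any measure $\gamma$, any finite set of elements of $G$ which $\eta$-preserve $\gamma$ generates a virtually abelian group.
\end{prop}

Exactly invariant measures on the Roller compactification are treated by Chatterji--Fern\'os--Iozzi \cite{cfi} by means of the half-spaces of mass $1/2$. The counting function $N$ below is a finitary version of the transfer character in Caprace's appendix to that paper.

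\begin{proof}
Set
\begin{align*}
m = (D+1)^2, \qquad W = 6D, \qquad p = 2m \cdot 2^W, \qquad d = 1 + W + 2pW.
\end{align*}
Fix an integer $k \geq \max\{B,W,R(d)\}$, with $R(d)$ as in Theorem \ref{ST}, and let
\begin{align*}
\eta = \frac{1}{100\,W^2(2m+1)^k}.
\end{align*}
Note that $k\eta < 1/100$. By Lemma \ref{helly} it suffices to consider a set $T$ of at most $m$ elements which $\eta$-preserve $\gamma$. Let $T_k$ be the set of products of at most $k$ elements of $T \cup T^{-1}$, so that $|T_k| \leq (2m+1)^k$. We will show that in fact $|T_k| \leq k^d$. Then $\langle T \rangle$ is virtually nilpotent by Theorem \ref{ST}, and hence virtually abelian by (F1).

Let $P$ be the finite poset of half-spaces with $1/4 < \gamma(\hh) < 3/4$. By Lemma \ref{width} its antichains have at most $16D/3 \leq W$ elements. We fix a partition of $P$ into at most $W$ chains.

\medskip
\noindent\underline{\textbf{Step 1}}: A few half-spaces determine an element of $T_k$, up to $B$ choices.
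\medskip

Let $x_0$ be a vertex minimizing $x \mapsto \sum_y \gamma(y)d(x,y)$. The minimum exists because this function takes only finitely many values below any given bound. Every half-space of mass greater than $1/2$ contains $x_0$, since otherwise one step from $x_0$ towards it would decrease the sum.

Let $M$ be the set of minimal elements of
\begin{align*}
\{\hh \in \HH \mid x_0 \in \hh, \ \gamma(\hh) < 3/5\}.
\end{align*}
All these half-spaces have mass in $[1/2,3/5)$. So $M$ is an antichain in $P$, possibly empty, and $|M| \leq W$.

Suppose $g,g' \in T_k$ satisfy $g\hh = g'\hh$ for every $\hh \in M$, and put $u = g^{-1}g'$. We claim that $ux_0 = x_0$. If not, some half-space $\kk$ contains $x_0$ but not $ux_0$. Then $x_0 \notin u^{-1}\kk$, so
\begin{align*}
\gamma(\kk) \leq \gamma(u^{-1}\kk) + 2k\eta \leq 1/2 + 2k\eta < 3/5.
\end{align*}
Hence $\kk$ contains some $\hh \in M$, and $ux_0 \in u\hh = \hh \subset \kk$, a contradiction. It follows that the map $g \mapsto (g\hh)_{\hh \in M}$ is at most $B$-to-one on $T_k$.

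\medskip
\noindent\underline{\textbf{Step 2}}: Choosing a threshold.
\medskip

Let $O = \{g\hh \mid g \in T_k, \ \hh \in M\}$. Then $|O| \leq W(2m+1)^k$, and every member of $O$ has mass in $(0.49,0.61)$. For $\hh \in O$ and one of our chains $\mathcal{C}$, the members of $\mathcal{C}$ contained in $\hh$ form an initial segment of $\mathcal{C}$. If this segment is non-empty, we call the mass of its largest member a \textit{mark}.

There are at most $W^2(2m+1)^k$ marks, so their closed $\eta$-neighborhoods have total length at most $1/50$. Choose $b \in [0.3,0.4]$ at distance greater than $\eta$ from every mark, and let
\begin{align*}
K = \{\kk \in \HH \mid |\gamma(\kk) - b| \leq \eta\} \subset P.
\end{align*}
Given $\hh \in O$ and a chain $\mathcal{C}$, either all members of $\mathcal{C} \cap K$ are contained in $\hh$ or none are. Indeed, mass is monotone along $\mathcal{C}$, so all are contained in $\hh$ if the corresponding mark exceeds $b+\eta$, and none are if it is less than $b - \eta$ or does not exist. Consequently the set
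\begin{align*}
K(\hh) = \{\kk \in K \mid \kk \subset \hh\}
\end{align*}
takes at most $2^W$ values as $\hh$ ranges over $O$.

\medskip
\noindent\underline{\textbf{Step 3}}: Counting.
\medskip

For $\hh \in O$, let $N(\hh)$ be the number of half-spaces $\kk \subset \hh$ with $\gamma(\kk) \geq b$. This number is finite, and $\hh$ itself is counted. So $N$ is strictly increasing on $O$, its level sets are antichains in $P$, and it is at most $W$-to-one.

Suppose $s \in T \cup T^{-1}$ and $\hh, s\hh \in O$. The half-spaces contained in $s\hh$ are the $s\kk$ with $\kk \subset \hh$, so
\begin{align*}
N(s\hh) - N(\hh) = \sum_{\kk \subset \hh} \big( \mathbf{1}[\gamma(s\kk) \geq b] - \mathbf{1}[\gamma(\kk) \geq b] \big).
\end{align*}
Since $s$ $\eta$-preserves $\gamma$, the summand vanishes unless $\kk \in K$. The difference therefore depends only on $s$ and $K(\hh)$, and by Step 2 it takes at most $2m \cdot 2^W = p$ values.

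Now fix $\hh \in M$. For $g \in T_k$, applying the letters of $g$ one at a time expresses $N(g\hh) - N(\hh)$ as a sum of at most $k$ of these values. So there are at most $(k+1)^p$ possibilities for $N(g\hh)$, and at most $W(k+1)^p$ for $g\hh$. By Step 1,
\begin{align*}
|T_k| \leq B\big(W(k+1)^p\big)^W \leq k \cdot k^W \cdot k^{2pW} = k^d,
\end{align*}
as required.
\end{proof}

\subsection{A Chaining Estimate}

To apply Proposition \ref{margulis}, we need a way to find many measures at small discrepancy from one another. The following lemma provides them. Its proof is Kolmogorov's chaining argument, in the form for $L^q$ increments found in \cite{pisier}.

\begin{lemma}\label{chaining}
For $q>2$ and $\eta>0$ there is an $L = L(D,q,\eta)$ with the following property. Let $\nu$ be a probability measure of full support on a finite set $\Omega$, and let $\alpha$ and $\sigma_\omega$, $\omega \in \Omega$, be measures on $V$ such that
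\begin{align}\label{moment}
\Big(\sum_{\omega \in \Omega} \nu(\omega)\,\sigma_\omega(E)^q\Big)^{1/q} \leq 2\,\alpha(E)^{1/2} \quad \textrm{for all } E \subset V.
\end{align}
Then a subset of $\Omega$ of mass at least $3/4$ can be partitioned into at most $L$ classes, so that $\|\sigma_\omega - \sigma_{\omega'}\|_{\HH} \leq \eta/2$ whenever $\omega$ and $\omega'$ are in the same class.
\end{lemma}

\begin{proof}
Take $\NN_j$ and $\pi_j$ from Lemma \ref{net}, applied to $\alpha$, and set
\begin{align*}
Z_j(\omega) = \max_{\kk \in \NN_{j+1}} \sigma_\omega(\kk \,\triangle\, \pi_j\kk).
\end{align*}
Bounding the $q$th power of the maximum by the sum of the $q$th powers and using (\ref{moment}), we get
\begin{align*}
\|Z_j\|_{L^1(\nu)} \leq \|Z_j\|_{L^q(\nu)} \leq 2\big(4D(j+1)2^{j+1}\big)^{1/q}\,2^{-j/2}.
\end{align*}
The right side is summable because $q>2$. Choose $n = n(D,q,\eta)$ so that its sum over $j \geq n$ is at most $\eta/32$. By Markov's inequality, the set $\Omega_0$ on which $\sum_{j \geq n} Z_j \leq \eta/8$ has mass at least $3/4$.

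Choose $J>n$ so that $2^{-J}$ is smaller than every atom of $\alpha$. Given $\hh \in \HH$, put $\hh_J = \pi_J\hh$ and $\hh_j = \pi_j\hh_{j+1}$ for $n \leq j < J$. These sets do not depend on $\omega$. We have $\alpha(\hh \,\triangle\, \hh_J) = 0$, so (\ref{moment}) gives $\sigma_\omega(\hh) = \sigma_\omega(\hh_J)$ for every $\omega$. For $\omega \in \Omega_0$ it follows that
\begin{align*}
|\sigma_\omega(\hh) - \sigma_\omega(\hh_n)| \leq \sum_{j=n}^{J-1} Z_j(\omega) \leq \eta/8.
\end{align*}
Partition $\Omega_0$ according to the integers $\lfloor 4\sigma_\omega(\kk)/\eta \rfloor$, $\kk \in \NN_n$. There are at most $L = (1+4/\eta)^{4Dn2^n}$ classes. If $\omega$ and $\omega'$ are in the same class, then
\begin{align*}
|\sigma_\omega(\hh) - \sigma_{\omega'}(\hh)| \leq \eta/8 + \eta/4 + \eta/8 = \eta/2
\end{align*}
for every $\hh \in \HH$.
\end{proof}

\section{The Proof of Theorem 4.1}

We are now ready for the main result.

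\begin{theorem}\label{main}
Let $D,B \geq 1$ be integers, let $q>2$, and set
\begin{align*}
C = 2^{q+1}L^2,
\end{align*}
where $L = L(D,q,\eta)$ is as in Lemma \ref{chaining} and $\eta = \eta(D,B)$ is as in Proposition \ref{margulis}. If $G$ acts on a CAT(0) cube complex of dimension at most $D$, with vertex stabilizers of order at most $B$, then for every probability measure $\mu$ on $G$ and all unit vectors $v,w \in \ell^2(G)$,
\begin{align*}
\sum_{g \in G} \mu(g)\,|\langle \lambda(g)v,w\rangle|^q \leq C \operatorname{ab}(\mu).
\end{align*}
For $q=2$ no constant $C$ has this property, even when $G$ is free of rank two.
\end{theorem}

We first establish the inequality and draw its consequences, and then give the example for $q=2$.

\subsection{Theorem 4.1 Part 1: The Inequality}

The point of the proof is to work with a nearly extremal pair $v,w$. Restricting either vector to a subset cannot do much better, and this is exactly the hypothesis (\ref{moment}).

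\begin{proof}
Let
\begin{align*}
\Lambda = \sup_{\|v\| = \|w\| = 1} \Big(\sum_{g \in G} \mu(g)\,|\langle \lambda(g)v,w\rangle|^q\Big)^{1/q},
\end{align*}
so that $0 < \Lambda \leq 1$. Replacing $v,w$ by $|v|,|w|$ does not decrease the sum, and finitely supported vectors are dense. So we may choose non-negative, finitely supported unit vectors $v,w$ for which the function $\varphi(g) = \langle \lambda(g)v,w\rangle$ satisfies
\begin{align*}
\Lambda_0 := \|\varphi\|_{L^q(\mu)} \geq \Lambda/2.
\end{align*}
The set $\Omega = \{g \mid \mu(g)\varphi(g)>0\}$ is finite, and it carries the probability measure
\begin{align*}
\nu(g) = \mu(g)\varphi(g)^q/\Lambda_0^q.
\end{align*}

Fix a vertex $o$. For $E \subset V$, let $v_E$ and $w_E$ be the restrictions of $v$ and $w$ to $\{a \in G \mid ao \in E\}$, extended by zero. Define measures on $V$ by
\begin{align*}
\alpha(E) = \|v_E\|^2, \qquad \beta(E) = \|w_E\|^2,
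\end{align*}
and, for $g \in \Omega$,
\begin{align*}
\gamma_g(E) = \frac{1}{\varphi(g)}\sum_{a \,:\, ao \in E} v(a)w(ga).
\end{align*}
Then
\begin{align*}
\gamma_g(E) = \frac{\langle \lambda(g)v_E,w\rangle}{\varphi(g)} \qquad \textrm{and} \qquad (g\gamma_g)(E) = \frac{\langle \lambda(g)v,w_E\rangle}{\varphi(g)}.
\end{align*}
Applying the definition of $\Lambda$ to the pair $v_E,w$, we find
\begin{align*}
\sum_{g \in \Omega} \nu(g)\gamma_g(E)^q = \frac{1}{\Lambda_0^q}\sum_{g \in \Omega} \mu(g)\langle \lambda(g)v_E,w\rangle^q \leq \frac{\Lambda^q}{\Lambda_0^q}\,\|v_E\|^q \leq 2^q\alpha(E)^{q/2}.
\end{align*}
Thus the measures $\gamma_g$ satisfy (\ref{moment}) with respect to $\alpha$. In the same way, using the pair $v,w_E$, the measures $g\gamma_g$ satisfy (\ref{moment}) with respect to $\beta$.

Apply Lemma \ref{chaining} to both families and intersect the resulting classes. This partitions a subset of $\Omega$ of mass at least $1/2$ into at most $L^2$ pieces. One of them, say $\Omega'$, has $\nu(\Omega') \geq 1/(2L^2)$. Fix $g_0 \in \Omega'$. For any $g \in \Omega'$, invariance of the discrepancy gives
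\begin{align*}
\|g_0^{-1}g\gamma_{g_0} - \gamma_{g_0}\|_{\HH} &= \|g\gamma_{g_0} - g_0\gamma_{g_0}\|_{\HH} \\
&\leq \|\gamma_{g_0} - \gamma_g\|_{\HH} + \|g\gamma_g - g_0\gamma_{g_0}\|_{\HH} \\
&\leq \eta.
\end{align*}
So every element of the finite set $g_0^{-1}\Omega'$ $\eta$-preserves $\gamma_{g_0}$. By Proposition \ref{margulis}, the group $H = \langle g_0^{-1}\Omega' \rangle$ is virtually abelian. Since $\varphi \leq 1$,
\begin{align*}
\operatorname{ab}(\mu) \geq \mu(g_0H) \geq \sum_{g \in \Omega'} \mu(g)\varphi(g)^q = \Lambda_0^q\,\nu(\Omega') \geq \frac{\Lambda^q}{2^{q+1}L^2},
\end{align*}
which is the desired inequality.
\end{proof}

We give three corollaries. In each, $G$, $q$ and $C$ are as in Theorem \ref{main}.

\begin{cor}
Every probability measure $\mu$ on $G$ satisfies
\begin{align*}
\operatorname{ab}(\mu) \leq \|\lambda(\mu)\| \leq \big(C\operatorname{ab}(\mu)\big)^{1/q}.
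\end{align*}
In particular, $G$ has the one percent property with modulus $\varepsilon^q/C$.
\end{cor}

\begin{proof}
The first inequality is Proposition \ref{lower}. For the second, $|\langle \lambda(\mu)v,w\rangle|$ is at most the $L^1(\mu)$-norm of $g \mapsto \langle \lambda(g)v,w\rangle$, which is at most its $L^q(\mu)$-norm.
\end{proof}

For a non-empty set $A \subset G$, let $m(A)$ be the supremum of $|A \cap gH|$ over all cosets of virtually abelian subgroups. If $A$ is finite, Theorem \ref{main} for the uniform measure on $A$ reads
\begin{align}\label{counting}
\sum_{g \in A} |\langle \lambda(g)v,w\rangle|^q \leq C\,m(A),
\end{align}
and this extends to infinite $A$ by exhaustion. The second corollary says that a set with small $m(A)$ expands every finite set, of whatever size, by nearly the largest possible factor.

\begin{cor}
For all non-empty finite sets $A,Y \subset G$,
\begin{align*}
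|AY| \geq \Big(\frac{|A|}{C\,m(A)}\Big)^{2/q}\,|Y|.
\end{align*}
\end{cor}

\begin{proof}
Let $v$ and $w$ be the normalized indicator functions of $Y$ and $AY$. Then $\langle \lambda(g)v,w\rangle = (|Y|/|AY|)^{1/2}$ for each $g \in A$, and we apply (\ref{counting}).
\end{proof}

The third identifies the subsets of $G$ on which a Kunze--Stein inequality holds. The answer does not depend on the exponent.

\begin{cor}
Let $A \subset G$ be non-empty and let $1<r<2$. There is a constant $c$ such that $\|\lambda(f)\| \leq c\|f\|_r$ for all finitely supported $f$ on $A$ if and only if $m(A)$ is finite.
\end{cor}

\begin{proof}
Let $q>2$ be the exponent conjugate to $r$. If $m(A)$ is finite, then (\ref{counting}) and H\"older's inequality give $c = (C\,m(A))^{1/q}$. Conversely, let $f$ be the indicator function of $n$ points of $A$ lying in one virtually abelian coset. By Proposition \ref{lower} we have $n \leq \|\lambda(f)\| \leq cn^{1/r}$, so $n \leq c^q$.
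\end{proof}

\subsection{Theorem 4.1 Part 2: Sharpness}

It remains to show that the inequality fails for $q=2$. We use spheres in the free group, whose convolution norms are well known to exceed their $\ell^2$-norms by a factor comparable to the radius, and include the short computation.

\begin{proof}
Let $G$ be free of rank two, acting on its Cayley tree, so that $D=B=1$. Let $S_k$ be the sphere of radius $k$, which has $4 \cdot 3^{k-1}$ elements for $k \geq 1$. Let $n \geq 2$ be even and let $\mu_n$ be the uniform measure on $S_n$.

We first bound $\operatorname{ab}(\mu_n)$. Virtually abelian subgroups of $G$ are cyclic, so consider a coset $g\langle u \rangle$ with $u \neq 1$. The word length of $gu^j$ is $d(g^{-1},u^j)$. The vertices $u^j$ all lie at the same distance from the axis of $u$, and they project to distinct points of it. So for all but at most one $j$, the number $d(g^{-1},u^j)$ is a constant plus the distance between the projections of $g^{-1}$ and $u^j$, and the latter takes each value at most twice. Hence the coset meets $S_n$ in at most three points, and
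\begin{align*}
\operatorname{ab}(\mu_n) \leq \tfrac{9}{4} \cdot 3^{-n}.
\end{align*}

Next, let
\begin{align*}
v = \frac{1}{\sqrt{n+1}}\sum_{k=0}^n |S_k|^{-1/2}\,\mathbf{1}_{S_k},
\end{align*}
which is a unit vector, and fix $g \in S_n$. For $1 \leq i \leq n-1$ and $1 \leq h \leq \min\{i,n-i\}$, there are $2 \cdot 3^{h-1}$ vertices $a$ which lie at distance $h$ from the segment $[1,g^{-1}]$ and project to the point of it at distance $i$ from $1$. Each has $a \in S_{i+h}$ and $ga \in S_{n-i+h}$, so that
\begin{align*}
v(a)v(ga) = \frac{1}{(n+1) \cdot 4 \cdot 3^{n/2+h-1}}.
\end{align*}
There are $n^2/4$ such pairs $(i,h)$, and therefore
\begin{align*}
\langle \lambda(g)v,v\rangle \geq \frac{n^2}{4} \cdot \frac{3^{-n/2}}{2(n+1)} \geq \frac{n}{16}\,3^{-n/2}.
\end{align*}
Combining the two estimates,
\begin{align*}
\sum_{g \in G} \mu_n(g)\,\langle \lambda(g)v,v\rangle^2 \geq \frac{n^2}{576}\operatorname{ab}(\mu_n).
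\end{align*}
Since $n$ is arbitrarily large, no constant works for $q=2$.
\end{proof}

\end{document}
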